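\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Limits of non-symmetric Jack polynomials]
{Limits of non-symmetric Jack polynomials in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Exp}{Exp}

\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

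\begin{abstract}
We determine all limits of the normalized non-symmetric Jack
polynomials as the number $n$ of variables tends to infinity.  This
extends the theorem of Okounkov and Olshanski for symmetric Jack
polynomials.  We deduce it from two facts valid for every $n$: the
exponents of a random monomial are negatively dependent, and any $k$ of
them are independent up to an error $O(k^{2}/n)$, uniformly in the index
and in the Jack parameter.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Vershik and Kerov \cite{VK82} described the sequences of normalized
irreducible characters of $U(n)$ which converge as $n\rightarrow\infty$,
when all but finitely many eigenvalues are set equal to $1$.  Okounkov
and Olshanski \cite{OO98} proved the corresponding theorem for the
symmetric Jack polynomials $P_{\lambda}$.  Other approaches, based on
exact formulas, are due to Borodin and Olshanski \cite{BO12} and Gorin
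and Panova \cite{GP15} for characters, and to Cuenca \cite{Cu18} for
Jack polynomials.  The analogous problem for multivariate Bessel
functions was solved in \cite{OV96}, \cite{AN21}, \cite{BR25}.  In each
case the limit is a product of copies of a single function of one
variable.

The $P_{\lambda}$ are the symmetrizations of the {\it non-symmetric Jack
polynomials} $E_{\eta}$ of Opdam \cite{Op95} and Knop and Sahi
\cite{KS97}.  Here we solve the Vershik--Kerov problem for the
$E_{\eta}$.  We know of no earlier solution, nor of a published
conjecture for the answer.  It now matters which variables are left free,
and we allow their positions to depend on $n$ in any way.  The limit is
again a product, but its factors differ from one another.  Each is an
Okounkov--Olshanski function divided by a linear factor, and the
parameters at different positions interlace.  We determine exactly which
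products occur.

The coefficients of $E_{\eta}$ are non-negative, so after normalization
they form the law of a random vector $\xi\in\ZZ^{n}$.  Most of our work
consists in showing that the coordinates of $\xi$ are nearly independent.
We compute the law of each coordinate, and find that the laws of adjacent
coordinates are always stochastically ordered.  This is what is needed to
carry a strong form of negative dependence through the Knop--Sahi
recurrence.  Once all correlations are known to have the same sign,
Cherednik's eigenvalue equations bound them by $16/(n-2)$.  The bound
involves neither $\eta$ nor the Jack parameter, so it passes to the Dunkl
kernel of type $A$.  We do not treat Macdonald polynomials.

Section~\ref{sec:defs} collects the results we need from the literature.
The limit theorem and the two statements about finite $n$ are formulated
in \S\ref{sec:theorem} and proved in \S\ref{sec:proof}.
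Section~\ref{sec:comparison} contains the consequences for symmetric Jack
polynomials and Dunkl kernels.

\section{Notation and definitions}
\label{sec:defs}

\subsection{Non-symmetric Jack polynomials}
\label{subsec:jack}

Let $\theta>0$ be real; the parameter $\alpha$ of \cite{KS97} is
$1/\theta$.  We write $s_{ij}$ for the transposition of $x_{i}$ and
$x_{j}$, and $s_{i}=s_{i,i+1}$.  The symbol $[P]$ is $1$ if the statement
$P$ holds and $0$ otherwise.  For $\eta\in\ZZ^{n}$ put
\begin{equation}\label{e:eta-bar}
\overline{\eta}_{i}=\eta_{i}-\theta\bigl(|\{j<i:\eta_{j}\geq\eta_{i}\}|
+|\{j>i:\eta_{j}>\eta_{i}\}|\bigr).
\end{equation}
The {\it Cherednik operators} are
\[
Y_{i}=x_{i}\partial_{i}
+\theta\sum_{j<i}\frac{x_{i}}{x_{i}-x_{j}}(1-s_{ij})
+\theta\sum_{j>i}\frac{x_{j}}{x_{i}-x_{j}}(1-s_{ij})-\theta(i-1),
\]
and $E_{\eta}$ is the unique Laurent polynomial such that
$Y_{i}E_{\eta}=\overline{\eta}_{i}E_{\eta}$ for all $i$ and $x^{\eta}$
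has coefficient $1$.  We use the eigenvalue equations in the equivalent
form
\begin{equation}\label{e:eigen}
(x_{i}\partial_{i}-\overline{\eta}_{i})E_{\eta}
+\theta\sum_{j\neq i}
\frac{x_{j}E_{\eta}-x_{\max(i,j)}\,s_{ij}E_{\eta}}{x_{i}-x_{j}}=0 .
\end{equation}

The following facts can be found in \cite{KS97}; see also \cite{Op95}.
Every exponent occurring in $E_{\eta}$ lies between $\min\eta$ and
$\max\eta$.  Adding $1$ to all entries of $\eta$ multiplies $E_{\eta}$ by
$x_{1}\cdots x_{n}$.  The symmetrization of $E_{\eta}$ is a multiple of
$P_{\sort(\eta)}$, where $\sort(\eta)$ is the weakly decreasing
rearrangement of $\eta$.  Finally, with
$\pi(\eta)=(\eta_{2},\ldots,\eta_{n},\eta_{1}+1)$, we have the {\it
Knop--Sahi recurrence}
\begin{align}
E_{\pi(\eta)}&=x_{n}E_{\eta}(x_{n},x_{1},\ldots,x_{n-1}),
\label{e:cyclic}\\
E_{\eta}&=\Bigl(s_{i}+\frac{\theta}
{\overline{\eta}_{i}-\overline{\eta}_{i+1}}\Bigr)E_{s_{i}(\eta)}
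\qquad(\eta_{i}>\eta_{i+1}).\label{e:exchange}
\end{align}
The denominator in \eqref{e:exchange} is positive.

These two operations lead from $E_{0}=1$ to every $E_{\eta}$ with
$\eta\in\NN^{n}$ (compare \cite[Lemma 2.1.2]{HHL08}).  Indeed,
\eqref{e:exchange} lets us move the last positive entry of $\eta$ to
position $n$, and then \eqref{e:cyclic} lets us lower the sum of the
entries.  In particular, $E_{\eta}$ has non-negative coefficients.

\subsection{The exponent vector}
\label{subsec:xi}

Put
\[
\Ecal_{\eta}=E_{\eta}/E_{\eta}(1,\ldots,1),\qquad
\Pcal_{\lambda}=P_{\lambda}/P_{\lambda}(1,\ldots,1).
\]
The {\it exponent vector} of $\eta$ is the random vector $\xi\in\ZZ^{n}$
such that $\Ecal_{\eta}(x)=\EE[x^{\xi}]$.  We describe its marginals by
\[
p_{i}(m)=\PP(\xi_{i}=m),\qquad F_{i}(m)=\PP(\xi_{i}\leq m),\qquad
f_{i}(z)=\EE[z^{\xi_{i}}].
\]
Thus $f_{i}(x_{i})$ is obtained from $\Ecal_{\eta}$ by setting the other
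variables equal to $1$.  For $1\leq i\leq n+1$, let $\overline{p}_{i}$ be
the law with distribution function
\begin{equation}\label{e:F-bar}
\overline{F}_{i}(m)=\frac{1}{n}\sum_{j=1}^{n}F_{j}(m-[j<i]).
\end{equation}
By \eqref{e:cyclic}, the exponent vector of $\pi(\eta)$ is $\pi(\xi)$.
So $\overline{p}_{i}$ is the average of the marginals for
$\pi^{i-1}(\eta)$, and therefore
\begin{equation}\label{e:average}
\sum_{m}\overline{p}_{i}(m)z^{m}=\Pcal_{\lambda}(z,1,\ldots,1),\qquad
\lambda=\sort(\pi^{i-1}(\eta)).
\end{equation}
With the same $\lambda$, equation \eqref{e:eta-bar} reads
\begin{equation}\label{e:eta-bar-II}
\overline{\eta}_{i}=\eta_{i}-\theta\,|\{j:\lambda_{j}>\eta_{i}\}| .
\end{equation}

\subsection{Vershik--Kerov sequences}
\label{subsec:VK}

In all limits, $\theta$ is fixed and $n$ runs through an infinite set of
positive integers.  We denote the unit circle by $\TT$.

For a weakly decreasing $\lambda\in\ZZ^{n}$, let $\lambda^{+}$ and
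$\lambda^{-}$ be the partitions formed by the positive entries of
$\lambda$ and of $-\lambda$.  A sequence $\lambda=\lambda(n)$ is a {\it
VK sequence} if the finite limits
\[
\alpha_{j}^{\pm}=\lim\frac{\lambda_{j}^{\pm}}{n},\qquad
\beta_{j}^{\pm}=\lim\frac{(\lambda^{\pm})'_{j}}{n},\qquad
\delta^{\pm}=\lim\frac{|\lambda^{\pm}|}{n}
\]
exist.  Its {\it parameter} is
$\omega=(\alpha^{\pm},\beta^{\pm},\gamma^{\pm})$, where
$\gamma^{\pm}=\delta^{\pm}-\sum_{j}(\alpha_{j}^{\pm}+\beta_{j}^{\pm})$.
The parameters of VK sequences form the set $\Omega$ of all $\omega$ in
which $\alpha^{\pm}$, $\beta^{\pm}$ are summable, weakly decreasing and
non-negative, $\gamma^{\pm}\geq0$, and
$\beta_{1}^{+}+\beta_{1}^{-}\leq1$.  Define
\begin{multline*}
\phi_{\omega}(z)=e^{\gamma^{+}(z-1)+\gamma^{-}(z^{-1}-1)}\\
\times\prod_{j\geq1}
\frac{(1+\beta_{j}^{+}(z-1))\,(1+\beta_{j}^{-}(z^{-1}-1))}
{(1-\alpha_{j}^{+}(z-1)/\theta)^{\theta}\,
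(1-\alpha_{j}^{-}(z^{-1}-1)/\theta)^{\theta}} .
\end{multline*}
We need only the one-variable part of the symmetric theorem.

\begin{thm}[\cite{OO98}]\label{thm:OO}
The functions $\Pcal_{\lambda(n)}(z,1,\ldots,1)$ converge pointwise on
$\TT$ to a continuous function if and only if $\lambda(n)$ is a VK
sequence.  The limit is then $\phi_{\omega}$.
\end{thm}

In \cite{OO98} the index $n$ takes all positive integer values, but the
proof makes no use of this.

It is convenient to combine $\beta^{+}$ and $\beta^{-}$ into one weakly
decreasing sequence indexed by $v\in\ZZ$:
\begin{equation}\label{e:b}
b_{v}(\omega)=\lim\frac{|\{j:\lambda_{j}>v\}|}{n}
=\begin{cases}\beta_{v+1}^{+}&\text{if $v\geq0$},\\
1-\beta_{-v}^{-}&\text{if $v<0$}.\end{cases}
\end{equation}

\section{The limit theorem}
\label{sec:theorem}

The main result is Theorem~\ref{thm:main}.  Its statement requires a
non-symmetric counterpart of VK sequences, and a description of their
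parameters, which we give first.

\subsection{Regular sequences}
\label{subsec:regular}

Fix $k\geq1$.  A {\it marked sequence} consists of a vector
$\eta=\eta(n)\in\ZZ^{n}$ and positions $1\leq i_{1}<\cdots<i_{k}\leq n$
for each $n$.  The positions may vary with $n$.  We write
$\Ecal^{(n)}(z_{1},\ldots,z_{k})$ for the result of substituting $z_{a}$
for $x_{i_{a}}$ in $\Ecal_{\eta}$, and $1$ for every other variable.

\begin{defn}\label{def:regular}
A marked sequence is {\it regular}, with {\it data}
$(\omega_{a},c_{a})_{a=1}^{k}$, if for each $a$
\begin{itemize}
\item[(i)] $\lambda^{a}=\sort(\pi^{i_{a}-1}(\eta))$ is a VK sequence with
parameter $\omega_{a}$, and
\item[(ii)] $\overline{\eta}_{i_{a}}/(\theta n)$ converges to $c_{a}$.
\end{itemize}
\end{defn}

Note that $\lambda^{a}$ is obtained by adding $1$ to the entries of
$\eta$ to the left of position $i_{a}$ and then sorting.

\begin{defn}\label{def:admissible}
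Data $(\omega_{a},c_{a})_{a=1}^{k}$ in $\Omega\times\RR$ are {\it
admissible} if the following conditions hold.
\begin{itemize}
\item[(i)] All the $\omega_{a}$ have the same $\alpha^{\pm}$ and
$\gamma^{\pm}$.
\item[(ii)] For all $v\in\ZZ$ we have
$b_{v}(\omega_{1})\leq\cdots\leq b_{v}(\omega_{k})\leq
b_{v-1}(\omega_{1})$.
\item[(iii)] If $-1<c_{a}<0$, then $c_{a}=-b_{v}(\omega_{a})$ for some
$v$.
\item[(iv)] The $c_{a}$ lying outside $[-1,0]$ form a sub-multiset of the
multiset of numbers $\alpha_{j}^{+}/\theta$ and
$-1-\alpha_{j}^{-}/\theta$.
\end{itemize}
\end{defn}

\subsection{Example}
\label{subsec:example}

Let $\eta=(1,0,1,0,\ldots)$, let $k=1$, and suppose that
$i_{1}/n\rightarrow s$.  The entries $2$, $1$, $0$ occur in $\lambda^{1}$
with limiting frequencies $s/2$, $1/2$, $(1-s)/2$.  Hence $b_{1}=s/2$,
$b_{0}=(1+s)/2$, and
\[
\phi_{\omega_{1}}(z)=\Bigl(1+\frac{s}{2}(z-1)\Bigr)
\Bigl(1+\frac{1+s}{2}(z-1)\Bigr).
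\]
By \eqref{e:eta-bar-II}, we have $c_{1}=-b_{1}$ if $i_{1}$ is always odd,
and $c_{1}=-b_{0}$ if it is always even.  The theorem below says that
$\Ecal^{(n)}(z)$ tends to the second factor of $\phi_{\omega_{1}}$ in the
odd case, and to the first factor in the even case.

\subsection{The theorem}
\label{subsec:main}

\begin{thm}\label{thm:main}
Let $\theta>0$.
\begin{itemize}
\item[(a)] For a regular marked sequence with data $(\omega_{a},c_{a})$
we have
\begin{equation}\label{e:main}
\lim_{n\rightarrow\infty}\Ecal^{(n)}(z_{1},\ldots,z_{k})
=\prod_{a=1}^{k}\frac{\phi_{\omega_{a}}(z_{a})}{1-c_{a}(z_{a}-1)},
\end{equation}
uniformly on $\TT^{k}$.
\item[(b)] Suppose that $\Ecal^{(n)}$ converges pointwise on $\TT^{k}$ to
a continuous function.  Then every subsequence contains a regular
subsequence.  The sequence itself is regular if and only if each
$\Pcal_{\lambda^{a}}(z,1,\ldots,1)$ also converges to a continuous
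function.
\item[(c)] The data of regular sequences are exactly the admissible data.
\end{itemize}
Consequently, the continuous limits of normalized non-symmetric Jack
polynomials are exactly the products \eqref{e:main} with admissible data.
\end{thm}

If $-1<c_{a}<0$, the denominator in \eqref{e:main} cancels a linear
factor of $\phi_{\omega_{a}}$, up to a power of $z_{a}$.  If
$c_{a}\notin[-1,0]$, it raises one exponent in the denominator of
$\phi_{\omega_{a}}$ from $\theta$ to $\theta+1$, again up to a power of
$z_{a}$.  When the positions are fixed, all the $\omega_{a}$ equal the
parameter of $\sort(\eta)$.

Subsequences cannot be avoided in (b).  For $\eta=(0^{n-m},1^{m})$ we
have $\Ecal_{\eta}=x^{\eta}$, so $f_{1}=1$ whenever $m<n$, however $m/n$
behaves.

\subsection{Negative dependence}
\label{subsec:negative}

The product form of \eqref{e:main} comes from two theorems in which no
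limit is taken.  Let $\Kcal$ be the cone of Laurent polynomials
\[
\sum_{i<j}(x_{i}-1)(x_{j}-1)\,Q_{ij}(x_{1},\ldots,x_{n})
\]
in which each $Q_{ij}$ has non-negative real coefficients.

\begin{thm}\label{thm:negative}
For all $\theta>0$ and $\eta\in\ZZ^{n}$,
\[
f_{1}(x_{1})\cdots f_{n}(x_{n})-\Ecal_{\eta}(x)\in\Kcal .
\]
\end{thm}

In particular, $\Ecal_{\eta}(x)\leq\prod_{i}f_{i}(x_{i})$ if all $x_{i}$
lie in $[1,\infty)$, or all lie in $(0,1]$.  More generally, the linear
map $x^{\nu}\mapsto\Psi(\nu)$ is non-negative on $\Kcal$ for every
supermodular function $\Psi$ on $\ZZ^{n}$.  So $\EE[\Psi(\xi)]$ can only
increase when the coordinates of $\xi$ are made independent.  This
property is called negative superadditive dependence \cite{Hu00}.

\begin{thm}\label{thm:uniform}
Let $\theta>0$, $n\geq3$ and $\eta\in\ZZ^{n}$.  For every set $A$ of $k$
positions and all integers $m_{i}$,
\begin{equation}\label{e:uniform}
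0\leq\prod_{i\in A}\PP(\xi_{i}\leq m_{i})
-\PP(\xi_{i}\leq m_{i}\text{ for all }i\in A)\leq\frac{8k(k-1)}{n-2}.
\end{equation}
\end{thm}

\begin{remarks}
(1) The bound is unaffected by shifting or rescaling the coordinates.  It
therefore gives asymptotic independence in every scaling regime,
including those where $\theta$ varies with $n$, and for any
$k=o(\sqrt{n})$.

(2) The order $1/n$ is optimal.  Take $n=2m$ and $\eta=(1^{m},0^{m})$.
Then $\xi\in\{0,1\}^{n}$ has constant sum, so
$\sum_{j>1}\Cov(\xi_{1},\xi_{j})=-\Var\xi_{1}$.  Equation
\eqref{e:one-point} below gives $p_{1}(0)=\theta n/(2\theta n+2)$, so
$\Var\xi_{1}\rightarrow1/4$.
\end{remarks}

\section{Proof of the theorems}
\label{sec:proof}

We prove Theorem~\ref{thm:negative} in \S\ref{subsec:recurrence},
Theorem~\ref{thm:uniform} in \S\ref{subsec:pairs}, and
Theorem~\ref{thm:main} in \S\ref{subsec:conclusion}.  The first two
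subsections concern single coordinates of $\xi$.

\subsection{The marginals}
\label{subsec:marginals}

\begin{lemma}\label{lem:one-point}
For $1\leq i\leq n$ and $m\in\ZZ$,
\begin{equation}\label{e:one-point}
\overline{F}_{i}(m)=F_{i}(m)
+\frac{\overline{\eta}_{i}-m}{\theta n}\,p_{i}(m).
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{e:eigen}, set $x_{i}=z$, set the other variables equal to $1$,
and multiply by $z-1$.  This gives
\[
(z-1)(z\partial_{z}-\overline{\eta}_{i})f_{i}
+\theta\sum_{j}\bigl(f_{i}-z^{[j<i]}f_{j}\bigr)=0 .
\]
Now apply the linear map $z^{r}\mapsto[r\leq m]$, which sends
$(z-1)z^{r}$ to $-[r=m]$.
\end{proof}

The system \eqref{e:one-point} has an explicit solution.  Assume that
$\eta\in\NN^{n}$, put $\Theta=\theta n$, and fix an integer
$L>\max\eta$.  For $0\leq m\leq d\leq L$ define the Bernstein-type
polynomials
\[
B_{m,d}(u)=\prod_{r=0}^{m-1}(u+\Theta-r)\prod_{r=0}^{d-m-1}(u-L+1+r).
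\]
They are monic of degree $d$.  For $m<d$ we have
$B_{m,d}=(u-L+d-m)B_{m,d-1}$ and $B_{m+1,d}=(u+\Theta-m)B_{m,d-1}$, hence
\begin{equation}\label{e:B-difference}
B_{m+1,d}-B_{m,d}=(\Theta+L-d)\,B_{m,d-1}.
\end{equation}
For fixed $d$ they are linearly independent.  Indeed, the coefficients in
a linear relation sum to zero, so summation by parts and
\eqref{e:B-difference} give a relation in degree $d-1$ whose coefficients
are their partial sums, and we can use induction on $d$.

For $1\leq i\leq n+1$ and $0\leq v<L$, put
\[
y_{i,v}=v-\theta\bigl(|\{j<i:\eta_{j}\geq v\}|
+|\{j\geq i:\eta_{j}>v\}|\bigr).
\]
These numbers lie in $[-\Theta,L-1]$.  They satisfy
$y_{i,v+1}\geq y_{i,v}+1$ and, for $i\leq n$,
\begin{equation}\label{e:y}
y_{i,\eta_{i}}=\overline{\eta}_{i},\qquad
y_{i+1,v}=y_{i,v}-\theta\,[v=\eta_{i}].
\end{equation}

\begin{prop}\label{prop:marginal}
The law of $\xi_{i}$ is determined by the identity
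\begin{equation}\label{e:marginal}
\sum_{m=0}^{L-1}p_{i}(m)\,B_{m,L-1}(u)
=\prod_{\substack{0\leq v<L\\ v\neq\eta_{i}}}(u-y_{i,v}).
\end{equation}
\end{prop}

\begin{proof}
Denote the left-hand side by $S_{i}$.  For $1\leq i\leq n+1$ put
\[
R_{i}=\sum_{m=0}^{L}\overline{p}_{i}(m)B_{m,L},\qquad
\widetilde{R}_{i}=\prod_{0\leq v<L}(u-y_{i,v}).
\]
By \eqref{e:one-point}, summation by parts, and \eqref{e:B-difference},
\[
R_{i}=\sum_{m}p_{i}(m)\Bigl(B_{m,L}
-\frac{\overline{\eta}_{i}-m}{\Theta}(B_{m+1,L}-B_{m,L})\Bigr)
=(u-\overline{\eta}_{i})\,S_{i}.
\]
By \eqref{e:F-bar},
\[
R_{i+1}-R_{i}=\frac{1}{n}\sum_{m}p_{i}(m)(B_{m+1,L}-B_{m,L})
=\theta S_{i}.
\]
Hence $R_{i+1}/R_{i}=(u-\overline{\eta}_{i}+\theta)/
(u-\overline{\eta}_{i})$.  By \eqref{e:y}, this is also
$\widetilde{R}_{i+1}/\widetilde{R}_{i}$.  So the rational function
$\rho=R_{i}/\widetilde{R}_{i}$ does not depend on $i$.

Next, $\overline{p}_{n+1}(m+1)=\overline{p}_{1}(m)$, and
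$(u-L)B_{m+1,L}(u)=(u+\Theta)B_{m,L}(u-1)$ for $m<L$.  Therefore
\[
(u-L)R_{n+1}(u)=(u+\Theta)R_{1}(u-1).
\]
The same relation holds for $\widetilde{R}$, because $y_{n+1,0}=-\Theta$,
$y_{n+1,v}=y_{1,v-1}+1$ for $v>0$, and $y_{1,L-1}=L-1$.  It follows that
$\rho(u)=\rho(u-1)$, so $\rho$ is constant.  As $R_{i}$ and
$\widetilde{R}_{i}$ are monic, $\rho=1$.  Dividing by
$u-\overline{\eta}_{i}$ gives \eqref{e:marginal}.
\end{proof}

The identity $R_{1}=\widetilde{R}_{1}$ concerns the symmetric polynomial
$\Pcal_{\lambda}(z,1,\ldots,1)$.  It is a variant of the one-variable
formulas in \cite{OO98}, \cite{Cu18}.

\subsection{Adjacent marginals}
\label{subsec:adjacent}

\begin{lemma}\label{lem:convex}
Let $d\leq L$, and let $t_{1},\ldots,t_{d}\in[-\Theta,L-1]$ satisfy
$t_{r+1}\geq t_{r}+1$.  Then $\prod_{r}(u-t_{r})$ is a non-negative
combination of $B_{0,d},\ldots,B_{d,d}$.
\end{lemma}

\begin{proof}
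Write $t_{r}=h_{r}+r-1$, so that
$-\Theta\leq h_{1}\leq\cdots\leq h_{d}\leq L-d$.  We use induction on the
number of distinct values of the $h_{r}$ in the open interval
$(-\Theta,L-d)$.  If there are none, the product is $B_{m,d}$, where $m$
is the number of $h_{r}$ equal to $-\Theta$.

Otherwise, let $h$ be such a value, taken for $r=s+1,\ldots,s+g$.  Let
$h-b$ and $h+a$ be its nearest neighbors below and above in the set
$\{-\Theta,h_{1},\ldots,h_{d},L-d\}$, so $a,b>0$.  With $w=u-s-h$, the
corresponding $g$ factors form the falling factorial
$w^{\underline{g}}=w(w-1)\cdots(w-g+1)$.  We have
\begin{equation}\label{e:saalschutz}
w^{\underline{g}}=\sum_{m=0}^{g}\binom{g}{m}
\frac{(a)_{m}(b)_{g-m}}{(a+b)_{g}}\,
(w+b)^{\underline{m}}\,(w-a-m)^{\underline{g-m}},
\end{equation}
where $(a)_{m}$ is the rising factorial.  Indeed, the right-hand side
equals
\[
\frac{(b)_{g}\,(w-a)^{\underline{g}}}{(a+b)_{g}}\;
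{}_{3}F_{2}(-g,\,a,\,-w-b;\ a-w,\,1-b-g;\ 1),
\]
and by the Pfaff--Saalsch\"utz theorem \cite[\S2.2]{AAR99} the series
sums to $(-w)_{g}(a+b)_{g}/((a-w)_{g}(b)_{g})$.

The coefficients in \eqref{e:saalschutz} are positive.  Its $m$-th term
replaces the first $m$ copies of $h$ by $h-b$ and the others by $h+a$.
The new sequence is weakly increasing and has one interior value fewer.
\end{proof}

\begin{prop}\label{prop:ordered}
Let $\eta\in\ZZ^{n}$.  If $\eta_{i}\geq\eta_{i+1}$, then
$F_{i}(m)\leq F_{i+1}(m)$ for all $m$.  If $\eta_{i}\leq\eta_{i+1}$, then
$F_{i}(m)\geq F_{i+1}(m)$ for all $m$.
\end{prop}

\begin{proof}
We may assume $\eta\in\NN^{n}$.  If $\eta_{i}=\eta_{i+1}$, then
\eqref{e:y} and \eqref{e:marginal} give $p_{i}=p_{i+1}$.  Otherwise, put
$D=F_{i+1}-F_{i}$, and subtract \eqref{e:marginal} for $i+1$ from
\eqref{e:marginal} for $i$.  Using \eqref{e:B-difference} on the left and
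\eqref{e:y} on the right, we get
\[
(\Theta+1)\sum_{m=0}^{L-2}D(m)B_{m,L-2}
=\bigl(y_{i+1,\eta_{i}}-y_{i+1,\eta_{i+1}}\bigr)
\prod_{v\neq\eta_{i},\eta_{i+1}}(u-y_{i,v}).
\]
The first factor on the right has the sign of $\eta_{i}-\eta_{i+1}$.  The
product is a non-negative combination of the $B_{m,L-2}$, by
Lemma~\ref{lem:convex}.  Since these polynomials are linearly
independent, the result follows.
\end{proof}

\subsection{The recurrence and negative dependence}
\label{subsec:recurrence}

Let $g$ be a Laurent polynomial with non-negative coefficients summing to
$1$, and let $g_{i}(x_{i})$ be the result of setting all its other
variables equal to $1$.  Call $g$ {\it repulsive} if
$\prod_{i}g_{i}(x_{i})-g\in\Kcal$.  Call $g_{i}$ and $g_{j}$ {\it
comparable} if the non-zero coefficients of
$(g_{i}(z)-g_{j}(z))/(z-1)$ all have the same sign.  These coefficients
are the differences of the two distribution functions.

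For $0$--$1$ variables, it is a familiar idea from the symmetric
exclusion process that partial symmetrization preserves suitable forms of
negative dependence; see \cite{BBL09}.  In our setting this takes the
following form.

\begin{lemma}\label{lem:step}
If $g$ is repulsive, $g_{i}$ and $g_{i+1}$ are comparable, and
$0\leq q\leq1$, then $g'=(1-q)g+q\,s_{i}g$ is repulsive.
\end{lemma}

\begin{proof}
Put $M=\prod_{j}g_{j}(x_{j})$, $M'=\prod_{j}g'_{j}(x_{j})$, and
$e=g_{i}-g_{i+1}$.  We have $g'_{i}=g_{i}-qe$ and $g'_{i+1}=g_{i+1}+qe$,
and the other marginals are unchanged.  Expanding $M'$ gives
\begin{multline*}
M'-g'=(1-q)(M-g)+q\,s_{i}(M-g)\\
+q(1-q)\,e(x_{i})\,e(x_{i+1})\prod_{j\neq i,i+1}g_{j}(x_{j}).
\end{multline*}
The first two terms lie in $\Kcal$, which is stable under permutations.
The last lies in $\Kcal$ by comparability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
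The polynomial $\Ecal_{0}=1$ is repulsive.  The property is preserved by
permuting the variables and by multiplying by a monomial.  This takes
care of \eqref{e:cyclic}, and reduces the theorem to the case
$\eta\in\NN^{n}$.  After normalization, \eqref{e:exchange} says that
$\Ecal_{\eta}=(1-q)g+q\,s_{i}g$, where $g=\Ecal_{s_{i}(\eta)}$ and
$0<q<1$.  The marginals $g_{i}$ and $g_{i+1}$ are comparable by
Proposition~\ref{prop:ordered}, so Lemma~\ref{lem:step} completes the
induction.
\end{proof}

\subsection{Pairs of coordinates}
\label{subsec:pairs}

For $i\neq j$ put
\[
G_{ij}(m,r)=F_{i}(m)F_{j}(r)-\PP(\xi_{i}\leq m,\ \xi_{j}\leq r).
\]
This function has finite support, and $G_{ij}(m,r)=G_{ji}(r,m)$.  The
next lemma uses only that the generating function of $\xi$ is repulsive.
Part (a) is an inequality of the kind Newman \cite{Ne80} used for
associated variables.

\begin{lemma}\label{lem:pairs}
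For any integers $m_{1},\ldots,m_{n}$ and $r_{1},\ldots,r_{n}$, the
following hold.
\begin{itemize}
\item[(a)] The middle expression in \eqref{e:uniform} lies between $0$
and $\sum G_{ij}(m_{i},m_{j})$, the sum being over pairs $i<j$ in $A$.
In particular, $G_{ij}\geq0$.
\item[(b)] $\sum_{i\neq j}G_{ij}(m_{i},r_{j})\leq n/2$, the sum being
over all ordered pairs.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\prod_{i}f_{i}-\Ecal_{\eta}=\sum_{i<j}(x_{i}-1)(x_{j}-1)Q_{ij}$,
and apply the linear map
$x^{\nu}\mapsto\prod_{l\in A}[\nu_{l}\leq m_{l}]$.  It sends
$(x_{i}-1)(x_{j}-1)x^{\nu}$ to zero unless $i,j\in A$, and otherwise to
\[
[\nu_{i}=m_{i}]\,[\nu_{j}=m_{j}]
\prod_{l\in A\setminus\{i,j\}}[\nu_{l}\leq m_{l}].
\]
This is non-negative, and is at most the value obtained for
$A=\{i,j\}$.  Hence (a).

For (b), put $X=\sum_{i}[\xi_{i}\leq m_{i}]$ and
$X'=\sum_{i}[\xi_{i}\leq r_{i}]$.  By (a), each has variance at most
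$n/4$, so $\Cov(X,X')\geq-n/4$.  The $n$ diagonal terms of $\Cov(X,X')$
are at most $1/4$ each, and the other terms sum to
$-\sum_{i\neq j}G_{ij}(m_{i},r_{j})$.
\end{proof}

Thus $G_{ij}$ is $O(1/n)$ on average.  To control a particular pair, we
use the eigenvalue equations to compare it with an average.  For a
function $H$ on $\ZZ$, define
\[
(D_{i}H)(m)=H(m)+\frac{\overline{\eta}_{i}-m}{\theta(n-2)}
\bigl(H(m)-H(m-1)\bigr).
\]

\begin{lemma}\label{lem:two-point}
For $i\neq l$, with $D_{i}$ acting on the variable $m$,
\[
D_{i}G_{il}(m,r)\leq\frac{1}{n-2}
\Bigl(2+\sum_{j\neq i,l}G_{jl}(m-[j<i],r)\Bigr).
\]
\end{lemma}

\begin{proof}
In \eqref{e:eigen}, set $x_{i}=z$ and $x_{l}=w$, set the other variables
equal to $1$, and multiply by $z-1$.  Writing
$f_{jl}=\EE[z^{\xi_{j}}w^{\xi_{l}}]$, we get
\[
(z-1)(z\partial_{z}-\overline{\eta}_{i})f_{il}
+\theta\sum_{j\neq i,l}\bigl(f_{il}-z^{[j<i]}f_{jl}\bigr)
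+\theta(z-1)\EE[T]=0,
\]
where
\[
T=\frac{z^{\xi_{i}}w^{\xi_{l}+1}-z^{\xi_{l}+1}w^{\xi_{i}}}{z-w}
\quad(l<i),\qquad
T=w\,\frac{z^{\xi_{i}}w^{\xi_{l}}-z^{\xi_{l}}w^{\xi_{i}}}{z-w}
\quad(l>i).
\]
In either case $T$ is, up to sign, a sum of monomials with distinct
exponents of $z$.  So the linear map $z^{a}w^{b}\mapsto[a\leq m][b\leq r]$
sends $(z-1)T$ to $0$ or $\pm1$.  Applying this map, we find that
\begin{multline*}
(\overline{\eta}_{i}-m)\,\PP(\xi_{i}=m,\ \xi_{l}\leq r)
+\theta(n-2)\,\PP(\xi_{i}\leq m,\ \xi_{l}\leq r)\\
-\theta\sum_{j\neq i,l}\PP(\xi_{j}\leq m-[j<i],\ \xi_{l}\leq r)
\end{multline*}
has absolute value at most $\theta$.  Call this quantity $\tau(r)$.  The
bound also holds for $r=\infty$, so
$F_{l}(r)\tau(\infty)-\tau(r)\leq2\theta$.  Dividing by $\theta(n-2)$
gives the stated inequality.
\end{proof}

\begin{lemma}\label{lem:maximum}
If $H\colon\ZZ\rightarrow[0,\infty)$ has finite support and
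$D_{i}H\leq K$ everywhere, then $H\leq2K$.
\end{lemma}

\begin{proof}
Write $(D_{i}H)(m)=(1+\kappa_{m})H(m)-\kappa_{m}H(m-1)$, and note that
$\kappa_{m}$ decreases with $m$.  Let $m$ maximize $H$.

If $\kappa_{m}\geq0$, then $(D_{i}H)(m)\geq H(m)$, by maximality.  If
$-1/2\leq\kappa_{m}<0$, then $(D_{i}H)(m)\geq H(m)/2$, because $H\geq0$.
Otherwise $\kappa_{m+1}<-1/2$.  If $\kappa_{m+1}\geq-1$, then
$(D_{i}H)(m+1)\geq H(m)/2$, because $H\geq0$.  If $\kappa_{m+1}<-1$, then
$(D_{i}H)(m+1)\geq H(m)$, by maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:pairs}(a), it suffices to show that
$G_{il}\leq16/(n-2)$.  This is trivial for $n=3$, so let $n\geq4$.  Put
\[
S(m,r)=\sum_{j\neq i,l}G_{jl}(m_{j},r),\qquad m_{j}=m-[j<i].
\]
Fix $m$.  Apply Lemma~\ref{lem:two-point} to each of the $n-2$ functions
$G_{lj}(r,m_{j})$, with $D_{l}$ acting on $r$, and add the results.  By
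Lemma~\ref{lem:pairs},
\[
D_{l}S\leq2+\frac{1}{n-2}\sum_{j\neq i,l}\ \sum_{h\neq l,j}
G_{hj}(r-[h<l],m_{j})\leq2+\frac{n}{2(n-2)}\leq3 .
\]
Lemma~\ref{lem:maximum} gives $S\leq6$.  Now fix $r$.
Lemma~\ref{lem:two-point} gives $D_{i}G_{il}\leq8/(n-2)$, and a second
application of Lemma~\ref{lem:maximum} yields $G_{il}\leq16/(n-2)$.
\end{proof}

\subsection{Conclusion of the proof}
\label{subsec:conclusion}

We turn to Theorem~\ref{thm:main}.  Recall that for probability laws on
$\ZZ^{k}$ the following are equivalent: weak convergence to a probability
law; uniform convergence of the generating functions on $\TT^{k}$; and
their pointwise convergence to a continuous function.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $i=i_{a}$.  By \eqref{e:average} and Theorem~\ref{thm:OO},
$\overline{F}_{i}$ converges to the distribution function $\overline{F}$
of the law with generating function $\phi_{\omega_{a}}$.  Let $F$ be a
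pointwise limit of $F_{i}$ along a subsequence.  By \eqref{e:one-point},
\begin{equation}\label{e:limit-equation}
\overline{F}(m)=F(m)+c_{a}\bigl(F(m)-F(m-1)\bigr).
\end{equation}
The last term tends to $0$ as $m\rightarrow\pm\infty$, so $F$ is the
distribution function of a probability law.  Its generating function $f$
satisfies $\phi_{\omega_{a}}(z)=(1-c_{a}(z-1))f(z)$ on $\TT$.  This
determines the continuous function $f$, so the whole sequence $F_{i}$
converges.  By Theorem~\ref{thm:uniform}, the joint distribution function
of $\xi_{i_{1}},\ldots,\xi_{i_{k}}$ converges to the product of these $k$
limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $i=i_{a}$.  The law $p_{i}$ converges to a probability law $p$, with
distribution function $F$.  Choose $m_{0}$ such that $p(m_{0})>0$.
Equation \eqref{e:one-point} at $m_{0}$ shows that
$\overline{\eta}_{i}/(\theta n)$ is bounded.  Along any subsequence where
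it converges, say to $c_{a}$, the functions $\overline{F}_{i}$ converge
to the right-hand side of \eqref{e:limit-equation}.  This has limits $0$
and $1$ at $-\infty$ and $+\infty$, so it is a distribution function.  By
Theorem~\ref{thm:OO}, $\lambda^{a}$ is a VK sequence along the
subsequence.  Doing this for every $a$ proves the first assertion.

If $\Pcal_{\lambda^{a}}(z,1,\ldots,1)$ converges to a continuous function
along the whole sequence, then $\lambda^{a}$ is a VK sequence, and
\eqref{e:one-point} at $m_{0}$ shows that
$\overline{\eta}_{i}/(\theta n)$ converges.  The converse follows from
Theorem~\ref{thm:OO}.
\end{proof}

For part (c) we need a simple observation.

\begin{lemma}\label{lem:VK}
Let $\lambda$ be a VK sequence, and let $\mu$ be obtained by adding $1$
to some entries of $\lambda$ and sorting.  Suppose that
$|\{j:\mu_{j}>v\}|/n$ converges for every $v\in\ZZ$.  Then $\mu$ is a VK
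sequence with the same $\alpha^{\pm}$ and $\gamma^{\pm}$ as $\lambda$.
\end{lemma}

\begin{proof}
Since $0\leq\mu_{j}-\lambda_{j}\leq1$, the limits $\alpha_{j}^{\pm}$ are
unchanged.  For any positive integer $V$,
\[
|\mu^{+}|=\sum_{v=0}^{V-1}|\{j:\mu_{j}>v\}|+\sum_{j}\max(\mu_{j}-V,0).
\]
The last sum differs from the corresponding sum for $\lambda$ by at most
$|\{j:\lambda_{j}\geq V\}|\leq|\lambda^{+}|/V$.  Divide by $n$, and let
first $n$ and then $V$ tend to infinity.  We see that $\delta^{+}$ exists
for $\mu$, and that $\delta^{+}-\sum_{j}\beta_{j}^{+}$ is the same for
$\mu$ as for $\lambda$.  The negative entries are treated in the same
way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Consider a regular sequence.  Replacing $\eta$ by $\pi^{i_{1}-1}(\eta)$
and $i_{a}$ by $i_{a}-i_{1}+1$ does not change the data, so we may assume
$i_{1}=1$.  Then
\begin{equation}\label{e:counts}
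|\{j:\lambda_{j}^{a}>v\}|=|\{j:\eta_{j}>v\}|+|\{j<i_{a}:\eta_{j}=v\}| .
\end{equation}
This gives condition (ii) of Definition~\ref{def:admissible}, and
Lemma~\ref{lem:VK} gives (i).

Pass to a subsequence along which each $\eta_{i_{a}}$ is constant or
tends to $\pm\infty$, and use \eqref{e:eta-bar-II}.  If $\eta_{i_{a}}=v$,
then $c_{a}=-b_{v}(\omega_{a})$.  If $\eta_{i_{a}}\rightarrow+\infty$,
then only $o(n)$ entries of $\lambda^{a}$ exceed it, since the positive
entries sum to $O(n)$.  Hence $c_{a}=\lim\eta_{i_{a}}/(\theta n)\geq0$.
If this limit is positive, then the place of $\eta_{i_{a}}$ in
$\sort(\eta)$ is bounded, and we may assume it is a constant $j$.  Then
$c_{a}=\alpha_{j}^{+}/\theta$, and different $a$ give different $j$.
Likewise, if $\eta_{i_{a}}\rightarrow-\infty$, then $c_{a}$ is $-1$ or
$-1-\alpha_{j}^{-}/\theta$, with different $j$ for different $a$.  This
proves (iii) and (iv).

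Conversely, let admissible data be given, and choose a VK sequence
$\lambda$ with parameter $\omega_{1}$.  We select $k$ marked entries of
$\lambda$.  If $c_{a}\notin[-1,0]$, mark the entry corresponding to the
number $\alpha_{j}^{\pm}$ provided by (iv).  Otherwise, take one of the
$k$ entries of least absolute value, which are bounded, change it, and
mark it.  Its new value is $\lfloor\sqrt{n}\rfloor$ if $c_{a}=0$,
$-\lfloor\sqrt{n}\rfloor$ if $c_{a}=-1$, and the integer $v$ provided by
(iii) in the remaining case.  We use different entries for different $a$.
These changes do not affect the parameter of $\lambda$.

Put $b_{v}^{a}=b_{v}(\omega_{a})$ and
$b_{v}^{k+1}=b_{v-1}(\omega_{1})$.  For each fixed $v$, the number of
entries equal to $v$ is $(b_{v}^{k+1}-b_{v}^{1})n+o(n)$.  By (ii), we can
divide the unmarked entries into $k$ groups so that, for each $v$, group
$a$ contains $(b_{v}^{a+1}-b_{v}^{a})n+o(n)$ copies of $v$.  Let $\eta$
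consist of the first marked entry, the first group, the second marked
entry, the second group, and so on.  Let $i_{a}$ be the position of the
$a$-th marked entry.  By \eqref{e:counts}, Lemma~\ref{lem:VK} and (i),
$\lambda^{a}$ is a VK sequence with parameter $\omega_{a}$.  The
computation used for (iii) and (iv) shows that
$\overline{\eta}_{i_{a}}/(\theta n)\rightarrow c_{a}$.
\end{proof}

\section{Comparison with symmetric Jack polynomials and Dunkl kernels}
\label{sec:comparison}

\subsection{Symmetric Jack polynomials}
\label{subsec:symmetric}

Okounkov and Olshanski showed that $\Pcal_{\lambda}$ factors in the limit
along a VK sequence.  Our method gives the sign of the error for finite
$n$, and a bound which holds for every $\lambda$.

\begin{thm}\label{thm:symmetric}
For $\theta>0$, $n\geq2$, and weakly decreasing $\lambda\in\ZZ^{n}$,
\[
\prod_{i=1}^{n}\Pcal_{\lambda}(x_{i},1,\ldots,1)
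-\Pcal_{\lambda}(x_{1},\ldots,x_{n})\in\Kcal .
\]
The random vector with generating function $\Pcal_{\lambda}$ satisfies
\eqref{e:uniform} with the upper bound $k(k-1)/(4(n-1))$.
\end{thm}

\begin{proof}
For $\eta=\lambda$ we have $F_{1}\leq\cdots\leq F_{n}$, by
Proposition~\ref{prop:ordered}.  The operator $(1+s_{i})/2$ replaces
$F_{i}$ and $F_{i+1}$ by their average, so it preserves this chain of
inequalities.  Apply these operators to $\Ecal_{\lambda}$ for
$i=1,\ldots,n-1$ in turn, repeating indefinitely.  By
Lemma~\ref{lem:step}, every polynomial obtained is repulsive.  Each round
is a step of an irreducible, aperiodic random walk on $S_{n}$, so these
polynomials converge to the symmetrization $\Pcal_{\lambda}$.  The proof
of Lemma~\ref{lem:step} shows that the exponents in the polynomials
$Q_{ij}$ stay bounded.  A finitely generated cone is closed, so
$\Pcal_{\lambda}$ is repulsive.

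By symmetry, $G_{ij}$ does not depend on $i$ and $j$.  Hence
Lemma~\ref{lem:pairs}(b) gives $G_{ij}\leq1/(2(n-1))$, and
Lemma~\ref{lem:pairs}(a) completes the proof.
\end{proof}

At $\theta=1$, the random vector in Theorem~\ref{thm:symmetric} is a
weight of an irreducible representation of $GL_{n}$, chosen with
probability proportional to its multiplicity.

\subsection{Dunkl kernels}
\label{subsec:dunkl}

For $a\in\RR^{n}$, the {\it Dunkl kernel} $\Exp(a,y)$ of type $A$ is the
unique entire function $f(y)$ such that $f(0)=1$ and
\begin{equation}\label{e:dunkl}
\partial_{i}f+\theta\sum_{j\neq i}\frac{f-s_{ij}f}{y_{i}-y_{j}}=a_{i}f
\qquad(1\leq i\leq n).
\end{equation}
R\"osler \cite{Ro99} proved that
$\Exp(a,y)=\EE[e^{\langle\zeta,y\rangle}]$ for a bounded random vector
$\zeta$.  The marginals of $\zeta$ are known \cite{DL21}, \cite{Xu21}:
$\zeta_{i}$ has the law of $\sum_{j}a_{j}w_{j}$, where $w$ has the
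Dirichlet distribution with parameters $\theta+[j=i]$.

\begin{cor}\label{cor:dunkl}
For $n\geq3$, inequality \eqref{e:uniform} holds for $\zeta$, with
arbitrary real $m_{i}$.
\end{cor}

\begin{proof}
We use the standard scaling limit.  Take
$\eta_{j}=\lfloor Ma_{j}\rfloor$ and let $M\rightarrow\infty$.  The
vectors $\xi/M$ are uniformly bounded.  Put $x_{j}=e^{y_{j}/M}$ in
\eqref{e:eigen} and divide by $M$.  We see that the Laplace transform of
any subsequential limit of $\xi/M$ satisfies \eqref{e:dunkl}.  Hence
$\xi/M$ converges in law to $\zeta$.  The inequality follows at
continuity points of the marginals, and then everywhere by right
continuity.
\end{proof}

The limits of the symmetrized kernel as $n\rightarrow\infty$ were found
in \cite{AN21}, \cite{BR25}.  For the kernel itself we obtain the
following criterion, in which $\mathrm{i}=\sqrt{-1}$.

\begin{cor}\label{cor:dunkl-limit}
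Fix $\theta>0$ and $k$, and let $a=a(n)\in\RR^{n}$.  The functions
\[
\Exp\bigl(a,(\mathrm{i}y_{1},\ldots,\mathrm{i}y_{k},0,\ldots,0)\bigr)
\]
converge pointwise on $\RR^{k}$ to a continuous function if and only if,
for each $l\leq k$, the functions
\[
\psi_{l}(y)=\Bigl(1-\frac{\mathrm{i}a_{l}y}{\theta n}\Bigr)^{-1}
\prod_{j=1}^{n}\Bigl(1-\frac{\mathrm{i}a_{j}y}{\theta n}\Bigr)^{-\theta}
\]
converge pointwise on $\RR$ to a continuous function.  The limit is then
$\prod_{l\leq k}\lim\psi_{l}(y_{l})$.
\end{cor}

\begin{proof}
Let $\Gamma_{j}$ be independent gamma variables with shape parameters
$\theta+[j=l]$.  Then $\zeta_{l}$ has the law of
$\sum_{j}a_{j}\Gamma_{j}/\sum_{j}\Gamma_{j}$, and $\psi_{l}$ is the
characteristic function of $\sum_{j}a_{j}\Gamma_{j}/(\theta n)$.  Since
$\sum_{j}\Gamma_{j}/(\theta n)\rightarrow1$ in probability, one of these
variables converges in law if and only if the other does, and the limits
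agree.  By Corollary~\ref{cor:dunkl}, $(\zeta_{1},\ldots,\zeta_{k})$
converges in law if and only if each coordinate does, and the limit has
independent coordinates.  Now apply L\'evy's continuity theorem.
\end{proof}

\end{document}
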